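\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Leb}{\mathcal{L}_d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Capp}{C_{\mathrm{App}}}
\newcommand{\PHol}{\cP_{\mathrm{H\ddot{o}l}}}
\newcommand{\PApp}{\cP_{\mathrm{App}}}
\newcommand{\Ahpr}{\cA_{\mathrm{hpr}}}
\newcommand{\Aconv}{\cA_{\mathrm{conv}}}
\newcommand{\vc}{\dim_{\mathrm{VC}}}
\newcommand{\Acr}{\hat{A}_{\mathrm{CR}}}

\title{A short proof of the minimax rate for subgroup selection}
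\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reeve, Cannings and Samworth found the minimax regret for selecting, with Type~I error control, a subgroup on which a H\"older regression function exceeds a given threshold. We give a short proof of their theorem, for every order of smoothness. For the upper bound, we discard each point at which some smooth function that fits the data falls below the threshold. Type~I error control is then immediate, and the regret is governed by a deterministic fact about pairs of smooth functions. For the lower bound, one construction on three cubes and the Cauchy--Schwarz inequality account for every term of the rate. The argument also removes a logarithmic discrepancy between the known bounds in their dependence on the H\"older constant.
\end{abstract}

\section{Introduction}

Suppose that a treatment helps some patients but not others, and that after a trial we wish to name a group of patients for whom it works. The group is chosen in the light of the data, so the claim needs protection against selection effects. At the same time, a group that is too small withholds the treatment from people who would benefit.

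\citet{rcs}, henceforth RCS, made this trade-off precise. From $n$ observations, one selects a member of a class $\cA$ of sets on which, with probability at least $1-\alpha$, the regression function is no smaller than a level $\tau$. The regret is the population mass lost relative to the best such set. Their main theorem (Theorem~2 of that paper, extended to higher-order smoothness in its Theorem~11) identifies the minimax regret as being of order
\begin{equation}\label{eq:rate}
\rho_n:=\min\biggl\{\biggl(\frac{\lambda^{d/\beta}\log_+(n/\alpha)}{n}\biggr)^{\frac{\beta\kappa\gamma}{\kappa(2\beta+d)+\beta\gamma}}+\frac{1}{n^{1/2}},\,1\biggr\},
\end{equation}
except that their lower bound has $\log_+\{n/(\lambda^{d/\beta}\alpha)\}$ in place of $\log_+(n/\alpha)$. Here $d$ is the dimension, $\beta$ and $\lambda$ are the H\"older exponent and constant, and $\kappa$ and $\gamma$ measure how well the best set can be approximated. The purpose of this paper is to prove both theorems by a much shorter route.

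Section~\ref{sec:framework} recalls the framework and treats $\beta\le1$. RCS attach $p$-values to a multiscale family of hyper-cubes and combine them by Holm's procedure. We instead form one confidence region for the regression function, and retain the points at which all of its members reach the level $\tau$. The analysis of power comes down to a separation property: two smooth functions that disagree at a well-populated point must disagree throughout some well-populated cell of a grid. In Section~\ref{sec:higher} we see that higher-order smoothness requires only a second verification of this property. The procedure and the probabilistic argument stay the same, so local polynomial estimators and matrix concentration inequalities are not needed.

Section~\ref{sec:lower} concerns the lower bound, for which RCS use three collections of distributions, a constrained risk inequality and Fano's lemma. Our starting point is that only the distribution at which the regret is evaluated has to be approximable; its competitors need only be smooth. We may therefore take a single good cube and hide a small dip in the regression function at one of many positions within it. A convex set that might have to avoid the dip loses a fixed fraction of the cube. Counting the positions gives the full factor $\log_+(n/\alpha)$, so the two bounds now match in $\lambda$ as well. Moving a little mass between two cubes of the same construction gives the term $n^{-1/2}$. All proofs are in the appendices, where the only statistical results quoted are the inequalities of Hoeffding, Chernoff and Vapnik--Chervonenkis.

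We know of no other proof of the theorems of RCS, but our ingredients have precedents. The confidence region is a multivariate version of that of \citet{dk}, which \citet{dkm} combined with smoothness constraints to obtain confidence bands; see also \citet{ds}. Thresholding a band to get an inner confidence set is a familiar idea \citep[e.g.][]{rts}. The second-moment bound for a mixture of bumps is Ingster's method \citep{is}, applied to confidence bands by \citet{hn}, and our two-point use of Cauchy--Schwarz is the mechanism behind the inequality of \citet{bl}. From RCS we keep the final maximisation of empirical measure, the balance between the scales, a compactness argument for polynomials, and the use of dips, massless gaps and two competing cubes in the lower bound. Subgroup selection has since been studied under monotonicity by \citet{mrcs}, and with guarantees on subgroup averages by \citet{csj}. We should stress that our procedure is designed for ease of proof. It is less explicit than that of RCS, and we make no computational claims for it.

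We end this section with some notation. Let $[n]:=\{1,\dots,n\}$, $\log_+x:=\log(x\vee e)$ and $\cX_t(f):=\{x\in\R^d:f(x)\ge t\}$. We write $\|\cdot\|$ for the supremum norm on $\R^d$, $B_r(x)$ and $\bar B_r(x)$ for its open and closed balls, and $\Leb$ for Lebesgue measure. A \emph{box} is a product of $d$ bounded intervals, and the \emph{cells of side $t$} are the boxes $t\bigl(k+[0,1)^d\bigr)$ with $k\in\mathbb{Z}^d$. The compact boxes and the convex sets form the classes $\Ahpr$ and $\Aconv$, and $\vc$ denotes Vapnik--Chervonenkis dimension. Finally, $\chi^2(Q,P):=\int(dQ/dP-1)^2\,dP$.

\section{Selection framework and the minimax rate}\label{sec:framework}

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent draws from a distribution $P$ on $\R^d\times[0,1]$, with marginal $\mu$ on $\R^d$ and regression function $\eta:\R^d\to[0,1]$. One version of $\eta$ is fixed along with $P$, and all conditions refer to that version. Given $\tau\in(0,1)$ and a class $\cA$ of Borel sets with $\emptyset\in\cA$, put
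\[
M_\tau:=\sup\{\mu(A):A\in\cA,\ A\subseteq\cX_\tau(\eta)\}.
\]
A \emph{selection set} is an $\cA$-valued function $\hat A$ of the data for which the indicator of $\{x\in\hat A\}$ is jointly Borel measurable in $x$ and the data. Call a set $A$ \emph{valid} for $\eta$ if $\mu\bigl(A\setminus\cX_\tau(\eta)\bigr)=0$. (Our proofs also apply if validity is taken to mean literal inclusion.) We say that $\hat A$ \emph{controls the Type~I error} at level $\alpha$ over a class $\cP$ if it is valid with probability at least $1-\alpha$ under every $P\in\cP$. Its \emph{regret} is
\[
R_\tau(\hat A):=M_\tau-\E_P\{\mu(\hat A)\mid\hat A\text{ is valid}\}.
\]
Throughout, $n\in\N$, $\alpha\in(0,1/2]$, $\lambda\ge1$, $\kappa,\gamma>0$ and $\Capp\ge1$. The next two definitions are those of RCS.

\begin{defn}[H\"older class]
For $\beta\in(0,1]$, let $\cF(\beta,\lambda,\tau)$ be the set of continuous $g:\R^d\to[0,1]$ with $|g(x)-g(y)|\le\lambda\|x-y\|^\beta$ for all $x,y\in\cX_\tau(g)$. Write $\PHol$ for the class of $P$ with $\eta\in\cF(\beta,\lambda,\tau)$.
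\end{defn}

\begin{defn}[Approximable class]
Let $\omega(x):=\inf_{r\in(0,1)}\mu\bigl(\bar B_r(x)\bigr)/r^d$. Write $\PApp$ for the class of $P$ such that, with $D_\xi:=\cX_\xi(\omega)$,
\begin{equation}\label{eq:app}
\sup\{\mu(A):A\in\cA,\ A\subseteq D_\xi\cap\cX_{\tau+\Delta}(\eta)\}\ge M_\tau-\Capp(\xi^\kappa+\Delta^\gamma)\quad\text{for all }\xi,\Delta>0.
\end{equation}
\end{defn}

\begin{theorem}\label{thm:main}
Let $\beta\in(0,1]$, and let $R^*:=\inf_{\hat A}\sup_PR_\tau(\hat A)$, where $\hat A$ ranges over the selection sets that control the Type~I error at level $\alpha$ over $\PHol$, and $P$ ranges over $\PHol\cap\PApp$.

\smallskip\noindent\textbf{\emph{(i) Upper bound:}} If $\vc(\cA)<\infty$, then $R^*\le C\rho_n$, where $C$ depends only on $d$, $\gamma$, $\Capp$ and $\vc(\cA)$.

\smallskip\noindent\textbf{\emph{(ii) Lower bound:}} If $\beta\gamma(\kappa-1)<d\kappa$, $\Ahpr\subseteq\cA\subseteq\Aconv$ and $\tau\in[\epsilon_0,1-\epsilon_0]$ for some $\epsilon_0>0$, then $R^*\ge c\rho_n$, where $c>0$ depends only on $d$, $\beta$, $\kappa$, $\gamma$ and $\epsilon_0$.
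\end{theorem}

This contains Theorem~2 of RCS, whose lower bound has the smaller logarithm noted above and requires $\alpha\le1/2-\epsilon_0$. As in that paper, the upper bounds take it for granted that empirical maximisers and suprema over $\cA$ cause no measurability problems; Appendix~\ref{app:aux} explains why such a convention is needed for the statement itself.

We now describe the procedure, which may be run with any class $\cF$ of continuous functions from $\R^d$ to $[0,1]$. Let
\[
\ell:=\log(n/\alpha)\qquad\text{and}\qquad N(B):=|\{i\in[n]:X_i\in B\}|.
\]
Call $g\in\cF$ \emph{plausible} if
\begin{equation}\label{eq:plausible}
\biggl|\frac1{N(B)}\sum_{i:X_i\in B}\{Y_i-g(X_i)\}\biggr|<\sqrt{\frac{(d+1)\ell}{N(B)}}\quad\text{for every box $B$ with }N(B)\ge1.
\end{equation}
Set
\[
\hat S:=\{x\in\R^d:g(x)\ge\tau\text{ for every plausible }g\},
\]
and let $\Acr$ maximise $N(A)$ over those $A\in\cA$ with $A\subseteq\hat S$. The procedure does not use $\kappa$, $\gamma$ or $\Capp$. If $\eta$ is plausible, then $\Acr\subseteq\hat S\subseteq\cX_\tau(\eta)$, so Type~I error control follows from the next lemma.

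\begin{lemma}\label{lem:cover}
If $\eta\in\cF$, then $\eta$ is plausible with probability at least $1-\alpha/n$.
\end{lemma}

Smoothness and the marginal distribution enter the regret bound only through the following deterministic property.

\begin{defn}[Separation]
Let $\beta>0$, $b\in(0,1]$ and $J\in\N$. We say that $\cF$ is \emph{$(b,J)$-separated} on the sets $(D_\xi)_{\xi>0}$ if the following holds for all $h\in(0,1)$, $\xi,\Delta>0$ and $x\in D_\xi$. Whenever $\eta,g\in\cF$ satisfy $\eta(x)\ge\tau+\Delta$ and $g(x)<\tau$, some cell $Q$ of side $h/J$ has
\begin{equation}\label{eq:sep}
\mu(Q)\ge b\,\xi h^d\qquad\text{and}\qquad\inf_Q|\eta-g|\ge b\Delta-\lambda h^\beta/b.
\end{equation}
\end{defn}

\begin{lemma}\label{lem:sep1}
For $\beta\in(0,1]$, the class $\cF(\beta,\lambda,\tau)$ is $(4^{-d},1)$-separated on the sets $\cX_\xi(\omega)$.
\end{lemma}

\begin{prop}\label{prop:upper}
Let $\beta>0$ and $\eta\in\cF$. Suppose that $\cF$ is $(b,J)$-separated on sets $(D_\xi)_{\xi>0}$ for which \eqref{eq:app} holds. Then $R_\tau(\Acr)\le C\rho_n$, where $C$ depends only on $b$, $d$, $\gamma$, $\Capp$ and $\vc(\cA)$.
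\end{prop}

Theorem~\ref{thm:main}(i) follows from these three results on taking $\cF=\cF(\beta,\lambda,\tau)$.

\section{Higher-order smoothness}\label{sec:higher}

For $\beta>0$, let $\mathcal{T}_x^\beta g$ denote the Taylor polynomial of $g$ at $x$ of degree $\lceil\beta\rceil-1$. Again we follow the definitions of RCS.

\begin{defn}[Classes for general smoothness]
Let $\cF^+(\beta,\lambda)$ be the set of $(\lceil\beta\rceil-1)$-times differentiable $g:\R^d\to[0,1]$ such that
\[
|g(y)-\mathcal{T}_x^{\beta'}g(y)|\le\lambda\|y-x\|^{\beta'}\quad\text{for all }x,y\in\R^d\text{ and }\beta'\in(0,\beta].
\]
Write $\PHol^+$ for the class of $P$ such that $\eta\in\cF^+(\beta,\lambda)$ and $\mu$ has a Lebesgue density $f_\mu$. Given $\upsilon\in(0,1)$, let $\mathcal{R}_\upsilon(\mu)$ be the set of $x\in\R^d$ with
\[
\mu\bigl(B_r(x)\bigr)\ge\upsilon r^d\sup_{B_{(1+\upsilon)r}(x)}f_\mu\quad\text{for all }r\in(0,1).
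\]
Write $\PApp^+$ for the class of $P$ that have continuous $\eta$ and satisfy \eqref{eq:app} with $D_\xi:=\mathcal{R}_\upsilon(\mu)\cap\cX_\xi(f_\mu)$.
\end{defn}

The next result contains Theorem~11 of RCS, where the lower bound is stated for $\upsilon\le(4d^{1/2})^{-d}$.

\begin{theorem}\label{thm:higher}
Let $\beta>0$, and define $R^*$ as in Theorem~\ref{thm:main} with $\PHol^+$ and $\PApp^+$ in place of $\PHol$ and $\PApp$. Then part~(i) of that theorem holds with $C$ also depending on $\beta$ and $\upsilon$, and part~(ii) holds whenever $\upsilon\le4^{-d}$.
\end{theorem}

For the upper bound we run the same procedure with $\cF=\cF^+(\beta,\lambda)$. Lemma~\ref{lem:cover} (which holds for any marginal) and Proposition~\ref{prop:upper} still apply, so all that is needed is the following.

\begin{lemma}\label{lem:sep2}
The class $\cF^+(\beta,\lambda)$ is $(b,J)$-separated on the sets $\mathcal{R}_\upsilon(\mu)\cap\cX_\xi(f_\mu)$, for some $b$ and $J$ depending only on $d$, $\beta$ and $\upsilon$.
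\end{lemma}

\section{Lower bound construction}\label{sec:lower}

In this section $\beta>0$ and $\upsilon\le4^{-d}$, the hypotheses of Theorem~\ref{thm:main}(ii) are in force, and constants depend only on $d$, $\beta$, $\kappa$, $\gamma$ and $\epsilon_0$. Since $\PHol^+\subseteq\PHol$ when $\beta\le1$, the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:higher} both follow by averaging the two parts of the next result.

\begin{prop}\label{prop:lower}
There is a constant $c>0$ such that, if $\hat A$ controls the Type~I error at level $\alpha$ over $\PHol^+$, then each of the following holds for some $P\in\PHol^+\cap\PApp\cap\PApp^+$:
\[
\textbf{\emph{(i)}}\ \ R_\tau(\hat A)\ge c\,\biggl(\frac{\lambda^{d/\beta}\log_+(n/\alpha)}{n}\wedge1\biggr)^{\frac{\beta\kappa\gamma}{\kappa(2\beta+d)+\beta\gamma}};\qquad\quad\textbf{\emph{(ii)}}\ \ R_\tau(\hat A)\ge\frac{c}{n^{1/2}}.
\]
\end{prop}

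Let $H\ge1$ be a constant, to be fixed in Lemma~\ref{lem:member}. For small $\theta>0$, define a density level $w$ and lengths $r$, $T$ and $s$ by
\[
w:=3^d\theta^{\gamma/\kappa},\qquad wr^d=\theta^\gamma/2,\qquad w(2T)^d=1-\theta^\gamma,\qquad\lambda s^\beta=H\theta.
\]
Then
\begin{equation}\label{eq:ratio}
(r/s)^d=\frac{\lambda^{d/\beta}\theta^{-a}}{2\cdot3^dH^{d/\beta}},\qquad\text{where }a:=\frac d\beta+\frac\gamma\kappa-\gamma.
\end{equation}
The hypothesis $\beta\gamma(\kappa-1)<d\kappa$ says precisely that $a>0$. Hence there is a constant $\theta_0\in(0,\epsilon_0/2]$ such that, for all $\theta\le\theta_0$ and $\lambda\ge1$,
\[
s\le\min(1,r/2)\qquad\text{and}\qquad2T\ge\max(1,r).
\]
We assume from now on that $\theta\le\theta_0$. Consider the three cubes
\[
K_0:=[-T,T]^d,\qquad K_1:=[T+s,T+s+r]^d,\qquad K_{-1}:=-K_1,
\]
shown in Figure~\ref{fig}. For $|\zeta|\le1/3$, let $\mu_\zeta$ be the probability measure with density $w(1+j\zeta)$ on $K_j$, for $j\in\{-1,0,1\}$. Let $K^\circ$ be the cube of side $r/2$ concentric with $K_1$. It contains
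\[
L:=\lfloor r/(2s)\rfloor^d\ge4^{-d}(r/s)^d
\]
disjoint open cubes of side $s$, whose centres we call $z_1,\dots,z_L$.

Fix smooth functions $\phi:\R\to[-1,1]$ and $\psi:\R^d\to[0,1]$, with $\phi=-1$ on $(-\infty,0]$, $\phi=1$ on $[1,\infty)$, $\psi(0)=1$ and $\psi=0$ outside $B_{1/2}(0)$. Define
\[
\eta_0(x):=\tau+\theta\,\phi\Bigl(\frac{|x_1|-T}{s}\Bigr),\qquad\eta_k(x):=\eta_0(x)-2\theta\,\psi\Bigl(\frac{x-z_k}{s}\Bigr)\quad\text{for }k\in[L].
\]
Thus $\eta_0=\tau-\theta$ on $K_0$ and $\eta_0=\tau+\theta$ on $K_{\pm1}$, while $\eta_k$ dips below $\tau$ near $z_k$. All of these functions take values in $[\tau-\theta,\tau+\theta]\subseteq[\epsilon_0/2,1-\epsilon_0/2]$. Let $P_{\zeta,k}$ be the distribution on $\R^d\times\{0,1\}$ with marginal $\mu_\zeta$ and regression function $\eta_k$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\draw[fill=red!20] (-2,-2) rectangle (2,2); \node at (0,0) {$K_0$};
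\draw[fill=blue!20] (2.3,2.3) rectangle (4.1,4.1); \node[right] at (4.1,3.2) {$K_1$};
\draw[fill=blue!20] (-4.1,-4.1) rectangle (-2.3,-2.3); \node[left] at (-4.1,-3.2) {$K_{-1}$};
\draw[shift={(2.75,2.75)},step=0.3] (0,0) grid (0.901,0.901);
\fill[red] (2.9,3.5) circle (0.09);
\end{tikzpicture}
\caption{The support of $\mu_\zeta$, coloured blue where $\eta_k$ exceeds $\tau$ and red elsewhere. The small grid is $K^\circ$, and the dot marks the dip at $z_k$.}\label{fig}
\end{figure}

\begin{lemma}\label{lem:convex}
Let $A\in\cA$ be valid for $\eta_0$. Then $\Leb(A\cap K_j)=0$ for $j=0$ and for at least one $j\in\{-1,1\}$. If moreover $K^\circ\not\subseteq A$, then $\Leb(A\cap K_1)\le(1-2^{-d-1})\Leb(K_1)$.
\end{lemma}

\begin{lemma}\label{lem:member}
For a suitable $H$, every $P_{\zeta,k}$ belongs to $\PHol^+$. Moreover, $P_{\zeta,0}$ belongs to $\PApp\cap\PApp^+$ and has $M_\tau=(1+|\zeta|)\theta^\gamma/2$.
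\end{lemma}

Part~(i) of Proposition~\ref{prop:lower} comes from varying $k$, and part~(ii) from varying $\zeta$.

\appendix

\section{Proofs of the upper bounds}

Here and in Appendix~\ref{app:lower}, we put $p:=2+d/\beta+\gamma/\kappa$, so that the exponent in \eqref{eq:rate} equals $\gamma/p$. We also use that $\frac12\log_+(n/\alpha)\le\ell\le\log_+(n/\alpha)$.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Condition on $X_1,\dots,X_n$. A non-empty set $\{i:X_i\in B\}$ is unchanged when the box $B$ is shrunk to the bounding box of its data points, and each face of that box passes through a data point. So there are at most $n^{2d}$ such sets. By Lemma~\ref{lem:aux}(a), the probability that $\eta$ violates \eqref{eq:plausible} is at most $2n^{2d}e^{-2(d+1)\ell}=2\alpha^{2d+2}/n^2\le\alpha/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep1}]
If $g\in\cF(\beta,\lambda,\tau)$, then $g\vee\tau$ satisfies the H\"older inequality on all of $\R^d$. Indeed, when $g(x)<\tau\le g(y)$, we may replace $x$ by a point of the segment from $x$ to $y$ at which $g=\tau$.

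The ball $\bar B_h(x)$ has mass at least $\xi h^d$ and meets $3^d$ cells of side $h$. One of these cells, $Q\subseteq\bar B_{2h}(x)$, therefore has $\mu(Q)\ge3^{-d}\xi h^d$. On $Q$ we have $g\le\tau+2\lambda h^\beta$ and $\eta\vee\tau\ge\tau+\Delta-2\lambda h^\beta$. If $\Delta>4\lambda h^\beta$, it follows that $\eta-g\ge\Delta-4\lambda h^\beta$ on $Q$, which gives \eqref{eq:sep} with $b=4^{-d}$. Otherwise the second inequality in \eqref{eq:sep} is trivial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep2}]
Equip the finite-dimensional space of polynomials $q$ of degree less than $\lceil\beta\rceil$ with the norm $\|q\|_*:=\sup_{[-2,2]^d}|q|$. There is $\varepsilon\in(0,1)$ such that, for all $q$,
\begin{equation}\label{eq:remez}
\Leb\bigl(\{u\in[-1,1]^d:|q(u)|<2\varepsilon\|q\|_*\}\bigr)\le\upsilon/2.
\end{equation}
For otherwise, taking counterexamples of unit norm with $\varepsilon\to0$ and passing to a convergent subsequence, we would obtain a non-zero polynomial that vanishes on a set of measure at least $\upsilon/2$. By equivalence of norms, there is also $J\in\N$ such that every $q$ varies by at most $\varepsilon\|q\|_*$ on any subset of $[-2,2]^d$ of diameter at most $1/J$.

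Now let $q(u):=\mathcal{T}_x^\beta(\eta-g)(x+hu)$. Then $\|q\|_*\ge q(0)\ge\Delta$, and
\begin{equation}\label{eq:taylor}
|(\eta-g)(x+hu)-q(u)|\le2^{1+\beta}\lambda h^\beta\quad\text{for }u\in[-2,2]^d.
\end{equation}
Put $m:=\sup_{B_h(x)}f_\mu\ge\xi$. As $x\in\mathcal{R}_\upsilon(\mu)$, we have $\mu\bigl(B_h(x)\bigr)\ge\upsilon mh^d$, and in particular $m<\infty$. By \eqref{eq:remez}, the points $x+hu\in B_h(x)$ with $|q(u)|<2\varepsilon\|q\|_*$ have mass at most $\upsilon mh^d/2$. The other points of $B_h(x)$ thus have mass at least $\upsilon\xi h^d/2$, and they meet at most $(3J)^d$ cells of side $h/J$. One of these cells, $Q\subseteq\bar B_{2h}(x)$, has $\mu(Q)\ge\upsilon\xi h^d/\{2(3J)^d\}$. By the choice of $J$, we have $|q(u)|\ge\varepsilon\Delta$ whenever $x+hu\in Q$. In view of \eqref{eq:taylor}, this proves \eqref{eq:sep} with $b:=\min\bigl[\varepsilon,\,2^{-1-\beta},\,\upsilon/\{2(3J)^d\}\bigr]$.
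\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let
\[
\theta:=(\lambda^{d/\beta}\ell/n)^{1/p},\qquad h:=(\theta/\lambda)^{1/\beta},\qquad\xi:=\theta^{\gamma/\kappa},
\]
so that $\lambda h^\beta=\theta$ and $n\xi h^d=\ell/\theta^2$. The regret is at most $1$, so it suffices to bound it by a multiple of $\theta^\gamma+n^{-1/2}$, and we may assume that $\theta^2\le b/16$. In particular, $h<1$.

Call a cell $Q$ of side $h/J$ \emph{heavy} if $\mu(Q)\ge b\xi h^d$. In that case $n\mu(Q)\ge b\ell/\theta^2\ge16\ell\ge1$. Cells are disjoint, so at most $n$ are heavy. Let $\Omega$ be the event that $\eta$ is plausible and that $N(Q)\ge b\ell/(2\theta^2)$ for every heavy $Q$. By Lemmas~\ref{lem:cover} and~\ref{lem:aux}(b), $\Prob(\Omega^{\mathrm c})\le\alpha/n+ne^{-2\ell}\le2/n$.

Suppose that $\Omega$ holds, that $g$ is plausible and that $Q$ is heavy. Since $\eta-g$ is continuous and $Q$ is convex, the average of $\eta-g$ over the data points in $Q$ is one of its values on $Q$. Applying \eqref{eq:plausible} to both $\eta$ and $g$, we get
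\[
\inf_Q|\eta-g|<2\sqrt{(d+1)\ell/N(Q)}\le C'\theta,\qquad\text{where }C':=\sqrt{8(d+1)/b}.
\]
Take $\Delta:=(C'+1/b)\theta/b$, so that $b\Delta-\lambda h^\beta/b=C'\theta$. By separation, no plausible $g$ can fall below $\tau$ at a point of $D_\xi\cap\cX_{\tau+\Delta}(\eta)$. In other words, on $\Omega$ this set is contained in $\hat S$.

Let $U:=\sup_{A\in\cA}|N(A)/n-\mu(A)|$. Every $A\in\cA$ with $A\subseteq\hat S$ satisfies $\mu(\Acr)\ge\mu(A)-2U$. So by \eqref{eq:app}, on $\Omega$ we have $M_\tau-\mu(\Acr)\le\Capp(\theta^\gamma+\Delta^\gamma)+2U$. Since $\Acr$ is valid with probability at least $1/2$,
\[
R_\tau(\Acr)\le2\,\E\max\{M_\tau-\mu(\Acr),0\}\le2\Capp(\theta^\gamma+\Delta^\gamma)+4\,\E U+4/n.
\]
Lemma~\ref{lem:aux}(c) completes the proof.
\end{proof}

\section{Proofs of the lower bounds}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Validity gives $\Leb(A\cap K_0)=0$. Suppose that $A$ contains a point $y\in K_{-1}$. By convexity, the map $x\mapsto(x+y)/2$ sends $A\cap K_1$ into $A\cap[-r/2,r/2]^d\subseteq A\cap K_0$, so $\Leb(A\cap K_1)=0$. This proves the first claim.

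If $z\in K^\circ\setminus A$, then $A$ cannot contain both $x$ and $2z-x$. It therefore misses at least half of the cube $\bar B_{r/4}(z)\subseteq K_1$, whose volume is $2^{-d}\Leb(K_1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:member}]
We can write $\eta_k(x)=\tau+\theta F(x/s)$, where $F$ is smooth and its partial derivatives of orders $0,\dots,\lceil\beta\rceil$ are bounded in terms of $d$ and $\beta$ alone. Let $\beta'\in(0,\beta]$ and $m:=\lceil\beta'\rceil$. By Taylor's theorem, applied at order $m$ and (if $m\ge2$) at order $m-1$, there is $H\ge1$ depending only on $d$ and $\beta$ such that
\[
|F(v)-\mathcal{T}_u^{\beta'}F(v)|\le H\min\bigl(\|v-u\|^m,\|v-u\|^{m-1}\bigr)\le H\|v-u\|^{\beta'}.
\]
The corresponding constant for $\eta_k$ is $H\theta s^{-\beta'}\le H\theta s^{-\beta}=\lambda$. Hence $P_{\zeta,k}\in\PHol^+$.

Now consider $P_{\zeta,0}$, and assume by symmetry that $\zeta\ge0$. Lemma~\ref{lem:convex} and the fact that $K_1\in\cA$ give $M_\tau=\mu_\zeta(K_1)=(1+\zeta)\theta^\gamma/2$. Let $x\in K_1$ and $t\in(0,1)$. If $t\le3r$, then $B_t(x)\cap K_1$ has volume at least $\min(t,r)^d\ge(t/3)^d$. If $t>3r$, then $B_t(x)$ contains $[T-t/3,T]^d\subseteq K_0$, because $s+r<2t/3$. In both cases,
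\[
\mu_\zeta\bigl(B_t(x)\bigr)\ge w(t/3)^d=\theta^{\gamma/\kappa}t^d.
\]
The density of $\mu_\zeta$ is at most $4w/3$, and $\frac34\cdot3^{-d}\ge\upsilon$, so $x\in\mathcal{R}_\upsilon(\mu_\zeta)$. Moreover, $\omega(x)$ and the density at $x$ are both at least $\theta^{\gamma/\kappa}$. Hence, for either definition of $D_\xi$, the set $K_1$ verifies \eqref{eq:app} when $\xi\le\theta^{\gamma/\kappa}$ and $\Delta\le\theta$. In all other cases $\xi^\kappa+\Delta^\gamma\ge\theta^\gamma\ge M_\tau$, and the empty set does so.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $V$ be the event that $\hat A$ is valid for $\eta_0$. This event does not depend on $\zeta$, since the measures $\mu_\zeta$ have the same null sets. By Lemmas~\ref{lem:convex} and~\ref{lem:member}, $\mu_\zeta(\hat A)\le M_\tau$ on $V$. Hence, under $P_{\zeta,0}$,
\begin{equation}\label{eq:reduce}
R_\tau(\hat A)\ge t\,P_{\zeta,0}^{\otimes n}(G)\quad\text{if $G\subseteq V$ and $M_\tau-\mu_\zeta(\hat A)\ge t$ on $G$.}
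\end{equation}

\emph{Part (i).} Take $\zeta:=1/3$ and $\theta:=\delta\min\{(\lambda^{d/\beta}\ell/n)^{1/p},1\}$, where $\delta\le\theta_0$ is a small constant. Write $P_k:=P_{\zeta,k}$ and $\Prob_k:=P_k^{\otimes n}$, and let
\[
G:=V\cap\{\Leb(K^\circ\setminus\hat A)>0\}.
\]
Under $P_0$ we have $\mu_\zeta(K_1)=M_\tau$ and $\mu_\zeta(K_{-1})=M_\tau/2$, so Lemma~\ref{lem:convex} gives $M_\tau-\mu_\zeta(\hat A)\ge2^{-d-1}M_\tau\ge2^{-d-2}\theta^\gamma$ on $G$. By \eqref{eq:reduce}, it is enough to prove that $\Prob_0(G)\ge1/8$.

For $k\in[L]$, a set that is valid for $\eta_k$ is also valid for $\eta_0\ge\eta_k$, and it misses almost all of a neighbourhood of $z_k$. Type~I error control therefore gives
\[
\Prob_k(G)\ge1-\alpha\quad\text{for all }k\in[L].
\]

Next we compare $\Prob_k$ with $\Prob_0$. Bernoulli distributions with means $u,v\in[\epsilon_0/2,1-\epsilon_0/2]$ have $\chi^2$-divergence $(u-v)^2/\{v(1-v)\}\le4(u-v)^2/\epsilon_0$. The functions $\eta_k$ and $\eta_0$ differ by at most $2\theta$, and only on a set of mass at most $4ws^d/3$. Thus, for a constant $C_1$,
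\[
n\max\{\chi^2(P_k,P_0),\chi^2(P_0,P_k)\}\le\frac{64\,n\theta^2ws^d}{3\epsilon_0}=\frac{C_1n\theta^p}{\lambda^{d/\beta}}\le C_1\delta^p\ell.
\]
Since $0<a<p$ and $\lambda\ge1$, it follows from \eqref{eq:ratio} that for $\delta$ small enough,
\[
L\ge\lambda^{d/\beta}\Bigl(\frac{n}{\lambda^{d/\beta}\ell}\Bigr)^{a/p}\ge\Bigl(\frac n\ell\Bigr)^{a/p},\qquad\text{whence}\qquad\log\frac L\alpha\ge\frac ap(\ell-\log\ell)\ge\frac{a\ell}{2p}.
\]
Reducing $\delta$ so that $C_1\delta^p\le a/(8p)$, we deduce from Lemma~\ref{lem:aux}(d) that
\begin{equation}\label{eq:chi}
1+\max\{\chi^2(\Prob_k,\Prob_0),\chi^2(\Prob_0,\Prob_k)\}\le(L/\alpha)^{1/4}.
\end{equation}

If $L\le1/\alpha$, then \eqref{eq:chi} and Lemma~\ref{lem:aux}(d) give $\Prob_0(G^{\mathrm c})^2\le\alpha^{-1/2}\,\Prob_1(G^{\mathrm c})\le\alpha^{1/2}$. Hence $\Prob_0(G)\ge1-2^{-1/4}>1/8$.

If $L>1/\alpha$, let $\bar\Prob:=L^{-1}\sum_{k=1}^L\Prob_k$. The functions $dP_k/dP_0-1$ have mean zero under $P_0$, and no two of them are non-zero at the same point. So for $k\ne k'$, the product of $dP_k/dP_0$ and $dP_{k'}/dP_0$ has mean one, and by independence the functions $d\Prob_k/d\Prob_0-1$ are orthogonal under $\Prob_0$. By \eqref{eq:chi}, $\chi^2(\bar\Prob,\Prob_0)\le L^{-1}(L/\alpha)^{1/4}\le1$. Lemma~\ref{lem:aux}(d) now gives $\Prob_0(G)\ge\bar\Prob(G)^2/2\ge1/8$.

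\emph{Part (ii).} Take $\theta:=\theta_0$. By Lemma~\ref{lem:convex}, $V$ is the union of the two events $G_j:=V\cap\{\Leb(\hat A\cap K_j)=0\}$ with $j\in\{-1,1\}$. Choose $j$ with $P_{0,0}^{\otimes n}(G_j)\ge1/4$, and let $\zeta:=j/(3n^{1/2})$. Then
\[
\chi^2(P_{0,0},P_{\zeta,0})=\chi^2(\mu_0,\mu_\zeta)=\frac{\theta^\gamma\zeta^2}{1-\zeta^2}\le\frac1n,
\]
so $P_{\zeta,0}^{\otimes n}(G_j)\ge1/(16e)$ by Lemma~\ref{lem:aux}(d). On $G_j$ we have $\mu_\zeta(\hat A)\le\mu_\zeta(K_{-j})=M_\tau-|\zeta|\theta^\gamma$. By \eqref{eq:reduce}, the regret under $P_{\zeta,0}$ is at least $\theta_0^\gamma/(48e\,n^{1/2})$.
\end{proof}

\section{Auxiliary results}\label{app:aux}

\subsection{Standard inequalities}

\begin{lemma}\label{lem:aux}
\begin{enumerate}
\item[(a)] If $Z_1,\dots,Z_m$ are independent with values in $[0,1]$, then for $t>0$ we have $\Prob\bigl\{|m^{-1}\sum_i(Z_i-\E Z_i)|\ge t\bigr\}\le2e^{-2mt^2}$.
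\item[(b)] If $Z$ is binomial, then $\Prob(Z\le\E Z/2)\le e^{-\E Z/8}$.
\item[(c)] $\E\sup_{A\in\cA}|N(A)/n-\mu(A)|\le C_0\sqrt{\vc(\cA)/n}$ for a universal constant $C_0$.
\item[(d)] If $Q\ll P$ are probability measures and $G$ is an event, then $Q(G)^2\le\{1+\chi^2(Q,P)\}P(G)$ and $1+\chi^2(Q^{\otimes n},P^{\otimes n})\le e^{n\chi^2(Q,P)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), see \citet[Theorem~2.3]{mcd}, and for (c), see \citet[Theorem~8.3.23]{ver}. Since $1+\chi^2(Q,P)=\int(dQ/dP)^2\,dP$, the two claims in (d) follow from the Cauchy--Schwarz inequality and Fubini's theorem respectively.
\end{proof}

\subsection{Measurability}

The set $\hat S$ is always jointly measurable. Indeed, $\cF$ is separable under locally uniform convergence, and the plausible $g$ with $g(x)<\tau$ form a relatively open subset of it, so $g$ may be restricted to a fixed countable dense subset in the definition of $\hat S$. It follows that $\Acr$ can be chosen measurably when $\cA$ is countable. The same is true for $\cA=\Ahpr\cup\{\emptyset\}$, where it suffices to search among the bounding boxes of subsamples.

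For general $\cA$, both the algorithm of RCS and ours presume a measurable maximiser, as well as the measurability implicit in Lemma~\ref{lem:aux}(c). No proof can do without some such convention. Let $\cA$ consist of $\emptyset$ and the singletons of a non-Borel set $E$, and let $\Capp\ge(1-\tau)^{-\gamma}$. For $x\in E$, the point mass at $(x,1)$ with $\eta\equiv1$ belongs to $\PHol\cap\PApp$ and has $M_\tau=1$. If a selection set had regret less than $1$ at all of these distributions, then $E=\{x:x\in\hat A((x,1),\dots,(x,1))\}$ would be Borel.

\end{document}
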